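# The Structure of Semirings with Projective Cyclic Semimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A right CP-semiring is a semiring whose cyclic right semimodules are all projective. We prove that the quotient of any right CP-semiring by the intersection of its maximal congruences is a finite direct sum of simple CP-semirings, and that it is cut out by a central idempotent. This refines the structure theorem of Il'in, Katsov and Nam and extends their description of ideal-simple CP-semirings to all congruence-simple ones. We then classify the CP-semirings with central idempotents, in particular all commutative CP-semirings, by systems of groups over well partially ordered sets. We also determine the semimodules over bounded distributive lattices whose endomorphism semirings are right CP, and construct a right CP-semiring that is not left CP.

**Mathematics Subject Classifications:** 16Y60, 16D40, 06A07, 20M18.

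## 1. Introduction

The rings whose cyclic modules are projective are the semisimple rings, and the Wedderburn–Artin theorem lists them. The same homological condition on a semiring defines a much larger class, the *CP-semirings*. Il'in, Katsov and Nam [7] began their study, following work on the injective counterpart in [1].

They proved that a CP-semiring is the direct sum of a semisimple ring and a zeroic, additively $\pi$-regular CP-semiring. They also listed the CP-semirings that are semisimple, Gelfand, subtractive, anti-bounded, ideal-simple, or finite and congruence-simple. These results leave the second summand undetermined in general, even when it is finite and commutative.

Il'in [5] later considered the weaker requirement that simple semimodules be projective, and showed that it is not left-right symmetric; see also his survey [6]. The full texts of [5] and [6] were not available to us. To our recollection, the existence of infinite elements, conjectured in [7, Conjecture 6.1], is treated in [5]. We include a short proof of it without claiming novelty.

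Related constructions occur in the theory of residuated lattices. Jipsen, Tuyt and Valota [9] obtain the finite commutative idempotent involutive residuated lattices by gluing Boolean algebras, and Jenei [8] represents even and odd involutive commutative residuated chains by systems of groups. Our classification has a similar layered form, but it assumes no involution, finiteness, linear order or idempotent addition.

Section 2 states the results we quote and proves two basic lemmas.

Section 3 treats arbitrary CP-semirings. Theorem 3.3 strengthens both the structure theorem [7, Theorem 3.11] and the classification [7, Theorem 5.11]. It removes the finiteness hypothesis from [7, Corollary 5.12] (Corollary 3.4). Theorem 3.5 solves [7, Problem 6.4].

In Section 4 we construct semirings of partial sections. In Section 5 we prove our main classification: these give all CP-semirings with central idempotents, and the defining data are unique (Theorem 5.2). When there are finitely many idempotents, the conditions on the underlying poset reduce to one combinatorial rule (Corollary 5.3).

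Section 6 shows that the CP property is not left-right symmetric (Theorem 6.1) and records what remains open.

## 2. Preliminaries

Semirings have an identity and an absorbing zero; our terminology follows [4]. The Boolean semifield is $\mathbf B$. An *idempotent* is a multiplicative idempotent, and idempotents are ordered by $e\preceq f$ iff $e=ef=fe$. The set of additively idempotent elements of $S$ is $I^+(S)$. An element $w$ is *infinite* if $w+x=w$ for all $x$.

We write $x\le y$ if $x+t=y$ for some $t$, and call $S$ *naturally ordered* if $\le$ is antisymmetric. Additively idempotent semirings are naturally ordered. A *right congruence* is a congruence on $S_S$. For $e\in S$, put
$$\ker e=\{(x,y): ex=ey\}.$$

Call a lattice *admissible* if it is obtained by stacking finitely many, and at least one, copies of $\mathbf B$ and $\mathbf B^2$, with the top of each identified with the bottom of the next. For elements $a,b$ of a $\mathbf B$-semimodule, $e_{a,b}$ is the endomorphism sending $x$ to $0$ if $x\le a$, and to $b$ otherwise.

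We use the following published results.

**(F1)** [7, 3.5, 3.6, 5.1] The class of right CP-semirings is closed under homomorphic images, finite direct sums, and passage to $eSe$ for an idempotent $e$.

**(F2)** [7, 3.10, 3.11] A right CP-semiring is $R\oplus T$, with $R$ a semisimple ring and $T$ a zerosumfree right CP-semiring. The semimodule $I^+(T)$ is isomorphic to an additively idempotent quotient semiring of $T$. For every $x\in T$ there are $a,b\in I^+(T)$ with $x+a=b$.

**(F3)** [7, 4.9] A right CP-semiring satisfying $1+x=1$ for all $x$ is a finite Boolean algebra.

**(F4)** [7, 5.8, 5.9] For a nonzero $\mathbf B$-semimodule $M$, the semiring $\operatorname{End}(M)$ is right CP iff $M$ is admissible.

**(F5)** [7, 5.11, 5.12] The ideal-simple right CP-semirings are the rings $M_n(K)$, with $K$ a division ring, and the semirings $\operatorname{End}(M)$, with $M$ admissible. They are congruence-simple. A finite congruence-simple right CP-semiring is ideal-simple.

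**(F6)** [10, Theorem 1.7] If $M$ is a finite nonzero $\mathbf B$-semimodule, every subsemiring of $\operatorname{End}(M)$ containing all $e_{a,b}$ is congruence-simple.

**Lemma 2.1** (cf. [7, Lemma 3.7]). *A semiring $S$ is right CP iff each right congruence is $\ker e$ for an idempotent $e$. In that case:*

1. *Right congruences satisfy the ascending chain condition, and idempotents satisfy the descending chain condition.*
2. *If $a\ne b$, there are $s,t\in S$ such that exactly one of $as+t$ and $bs+t$ equals $1$.*
3. *Let $\varepsilon$ be an idempotent. Each congruence on $\varepsilon S$ is the kernel of left multiplication by an element of $\varepsilon S\varepsilon$. The congruences of the right $\varepsilon S\varepsilon$-semimodule $S\varepsilon$ are restrictions of right congruences of $S$, and they satisfy the ascending chain condition.*

**Proof.** The semimodule $S/\theta$ is projective iff $S\to S/\theta$ splits, that is, iff $\theta$ is the kernel of an idempotent endomorphism of $S_S$. This proves the first assertion.

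(1) The congruence $\ker e$ is generated by $(1,e)$, so all right congruences are finitely generated. Also, $e\prec f$ implies $\ker f\subsetneq\ker e$.

(2) The right congruence generated by $(a,b)$ is the equivalence generated by the pairs $(as+t,bs+t)$. It equals $\ker e$ with $e\ne1$, so it relates $1$ to another element.

(3) The first statement holds because every quotient map of $\varepsilon S$ splits. Given a congruence $\rho$ on $S\varepsilon$, relate $x,y\in S$ when $xs\varepsilon\mathrel\rho ys\varepsilon$ for all $s$. This right congruence restricts to $\rho$ and depends monotonically on $\rho$. Now apply (1). $\square$

**Lemma 2.2.** *Let $S$ be a naturally ordered right CP-semiring. If $u$ is comparable with $1$, its powers are eventually constant. Consequently, distinct units of $S$ are incomparable.*

**Proof.** For $u\ge1$, define a right congruence by
$$x\mathrel{\theta_u}y\iff x\le u^ny\ \text{ and }\ y\le u^nx\ \text{ for some }n.$$
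It contains $(1,u)$. Writing $\theta_u=\ker e$, we get $eu=e$, $e\le u^n$ and $1\le u^ne$ for some $n$. Hence, for every $k$,
$$u^k\le u^neu^k=u^ne\le u^{2n},$$
so the increasing sequence of powers stabilizes. For $u\le1$, reverse all inequalities. For units $g\le h$, apply the result to $g^{-1}h$. $\square$

## 3. A structure theorem for arbitrary CP-semirings

We shall locate the simple quotients of a CP-semiring inside the ideal generated by an infinite element. Two preparatory facts are needed.

**Proposition 3.1.** *A zerosumfree right CP-semiring $T$ has an infinite element.*

**Proof.** First let $T$ be additively idempotent. The congruences $\theta_u$, $u\ge1$, form a directed family, so there is a greatest one, $\theta_u=\ker e$. It contains $(1,1+x)$ for every $x$, whence $ex\le e$. Choose $n$ with $1\le u^ne$. Then $x\le u^nex\le u^ne$ for all $x$.

In general, (F1), (F2) and this case give a greatest element $w$ of $I^+(T)$. If $x+a=b$ with $a,b\in I^+(T)$, then $x+w=x+a+w=w$. $\square$

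**Lemma 3.2.** *A $\mathbf B$-semimodule with the ascending chain condition on congruences is finite.*

**Proof.** Collapsing an up-set to a point is a congruence, so there is no infinite antichain or infinite descending chain. The congruences defined by $x+a=y+a$ increase strictly with $a$, so there is no infinite ascending chain. Ramsey's theorem finishes the proof. $\square$

**Theorem 3.3.** *Let $S$ be a nonzero right CP-semiring. There is a unique central idempotent $c$ such that $\ker c$ is the intersection of the maximal congruences of the semiring $S$. Moreover, $cx=0$ implies $x=0$, and*
$$cS\cong M_{n_1}(K_1)\oplus\dots\oplus M_{n_l}(K_l)\oplus\operatorname{End}(L_1)\oplus\dots\oplus\operatorname{End}(L_k),$$
*where the $K_i$ are division rings and the $L_j$ are admissible lattices. If $S=R\oplus T$ as in* (F2) *and $w$ is the infinite element of $T$, then $cS=R\oplus TwT$.*

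**Proof.** Products such as $TwT$ denote the ideals they generate. We have $w^2=w(w+1)=w^2+w=w$. By (F1) and (F3), $wTw$ is a finite Boolean algebra. Let $\varepsilon_1,\dots,\varepsilon_k$ be its atoms. Then
$$w=\sum_i\varepsilon_i,\qquad \varepsilon_iT\varepsilon_i=\{0,\varepsilon_i\}\cong\mathbf B,\qquad \varepsilon_iT\varepsilon_j=0\quad(i\ne j).$$

Fix $\varepsilon=\varepsilon_i$, and put $L=T\varepsilon$ and $J=T\varepsilon T$. By Lemmas 2.1(3) and 3.2, $L$ is a finite $\mathbf B$-semimodule. If $0\ne m\in L$, then $\varepsilon m=wm=wm+m\ne0$, so $\varepsilon m=\varepsilon$.

We claim that multiplication gives a bijection
$$\varepsilon T\longrightarrow\operatorname{Hom}(L,\mathbf B),\qquad y\longmapsto(m\mapsto ym).\tag{3.1}$$
Its kernel is a congruence on $\varepsilon T$ that separates $\varepsilon$ from $0$, so it is diagonal by Lemma 2.1(3). Given $\varphi:L\to\mathbf B$, the same lemma provides $e\in T$ such that $em=em'$ iff $\varphi(m)=\varphi(m')$. Then $\varepsilon em=\varepsilon$ exactly when $\varphi(m)\neq0$, so $\varepsilon e$ represents $\varphi$. This proves the claim.

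Let $\pi:T\to\operatorname{End}(L)$ be the action by left multiplication. By (3.1), $\pi(J)$ consists of the sums of maps $e_{a,b}$. In particular, it is a left ideal of $\operatorname{End}(L)$. By (F6), (F1) and (F5), $\pi(T)$ is ideal-simple, so $1\in\pi(J)$. Hence $\pi(J)=\pi(T)=\operatorname{End}(L)$, and $L$ is admissible by (F4).

Choose $z\in J$ with $\pi(z)=1$. Then $zm=m$ for $m\in L$, and $yz=y$ for $y\in\varepsilon T$ by the injectivity of (3.1). Thus $z$ is an identity element of the ideal $J$. It is central, since $zs=zsz=sz$. Write $z=\sum m_jy_j$ with $m_j\in L$ and $y_j\in\varepsilon T$. Every $x\in J$ equals $\sum(xm_j)y_j$ and so is determined by $\pi(x)$. Therefore $zT=J\cong\operatorname{End}(L)$.

The resulting central idempotents $z_1,\dots,z_k$ are orthogonal. Put $c=1_R+\sum z_i$. Then $cS=R\oplus TwT$ has the stated form. If $x\in T$ and $cx=0$, then $wx=wcx=0$, so $x=wx+x=wx=0$. As $c$ acts identically on $R$, it annihilates no nonzero element of $S$.

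Since $cS$ is a finite direct sum of congruence-simple semirings, $\ker c$ is an intersection of maximal congruences. Conversely, let $\psi$ map $S$ onto a nonzero congruence-simple semiring. If $\psi(c)=0$, then $\psi(1_R)=\psi(w)=0$, and $1_T+w=w$ gives $\psi(1)=0$. So $\psi(c)$ is a nonzero central idempotent. Its kernel is a proper congruence, hence diagonal, and $\psi(c)=1$. Thus every maximal congruence contains $\ker c$. Finally, central idempotents with equal kernels are equal. $\square$

Together with (F1) and (F5), this gives the following at once.

**Corollary 3.4.** *A subdirect product of congruence-simple semirings is right CP iff it is a finite direct sum of semirings $M_n(K)$ and $\operatorname{End}(L)$, with $K$ a division ring and $L$ admissible. In particular, a right CP-semiring of any cardinality is congruence-simple iff it is ideal-simple.* $\square$

The semirings $\operatorname{End}(L)$ also account for all CP endomorphism semirings over distributive lattices. The case of Boolean algebras is [7, Theorem 5.10]. For a homomorphism $\chi:\Lambda\to\mathbf B$, let $L^\chi$ be the $\mathbf B$-semimodule $L$ with $\Lambda$ acting through $\chi$.

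**Theorem 3.5.** *Let $M$ be a nonzero semimodule over a bounded distributive lattice $\Lambda$. Then $S=\operatorname{End}(M_\Lambda)$ is right CP iff*
$$M\cong L_1^{\chi_1}\oplus\dots\oplus L_k^{\chi_k}$$
*for admissible lattices $L_i$ and pairwise distinct homomorphisms $\chi_i:\Lambda\to\mathbf B$.*

**Proof.** $\Longleftarrow$. For $i\neq j$, some scalar acts as $1$ on one of the two summands and as $0$ on the other. So there are no nonzero homomorphisms between them, and $S\cong\bigoplus\operatorname{End}(L_i)$.

$\Longrightarrow$. Scalars act as central idempotents of $S$ that are $\le1$. By Lemma 2.1(1), there is a minimal nonzero one, $u$. Then $\Lambda$ acts on $uM$ through a homomorphism to $\mathbf B$. By (F1) and (F4), $uM$ is admissible. Let $t$ be its top, and let $Z=\{x\in M:ux=0\}$. We show that $M=uM\oplus Z$.

For $b\in uM$, the endomorphism $g=e_{0,b}u$ satisfies $gs\le g$ for all $s\in S$. Hence $s+g=s'+g$ defines a right congruence, and there is $e\in S$ with
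$$eg=0,\qquad e+g=1+g.\tag{3.2}$$
For $b=t$, this $e$ annihilates $uM$ and fixes $Z$ pointwise. Applying $u$ and $e$ shows that an expression $x=a+z$ with $a\in uM$ and $z\in Z$ is unique.

For existence, let $x\in M$ and assume $a=ux\ne0$. The endomorphism
$$f=1+e_{0,a}u+e_{a,t}u$$
is idempotent and fixes $x$, and $ufM\subseteq\{0,a,t\}$. Thus $g=e_{0,a}u$ restricts to an endomorphism of $fM$ with $g\le1$. Since $\operatorname{End}(fM)\cong fSf$ is right CP, (3.2) applied to $fM$ gives $e'$ with $e'g=0$ and $e'+g=1$. Therefore $x=a+e'x$, and $ue'x=e'a=e'gx=0$.

If $Z\neq0$, repeat the argument with $Z$. The process stops by the descending chain condition on idempotents. The homomorphisms obtained are distinct, because the scalar chosen at each step acts as $1$ on that summand and as $0$ on all later ones. $\square$

## 4. Semirings of partial sections

Theorem 3.3 describes $cS$, but $S$ can be much larger. We now construct the semirings needed to describe all of $S$ when its idempotents are central.

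In a poset $(P,\preceq)$, write ${\downarrow}p=\{q:q\preceq p\}$ and ${\Downarrow}p=\{q:q\prec p\}$. Recall that $P$ is *well partially ordered* if it has no infinite descending chain or antichain. Equivalently, its down-sets satisfy the descending chain condition.

**Definition 4.1.** A *CP-system* $\mathcal P$ consists of the following data.

* A well partially ordered set $P$.
* An inverse system of groups $G_p$, $p\in P$, with maps $G_p\to G_q$, $g\mapsto g_q$, for $q\preceq p$. We put $N_p=\{g\in G_p:g_q=1\text{ for all }q\prec p\}$.
* For each $p$, a nonempty family $\mathcal I_p$ of down-sets contained in ${\Downarrow}p$, closed under finite unions and under passage to smaller down-sets. The point $p$ is *positive* if ${\Downarrow}p\in\mathcal I_p$, and *negative* otherwise.
* A type for each point: *Boolean* or *division* if it is positive, *flat* or *null* if it is negative. Division and null points must be maximal in $P$. At Boolean and null points, $N_p=1$. At a division point, we are given a division ring $K_p$ with multiplicative group $N_p$, on which $G_p$ acts by ring automorphisms through conjugation.

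A down-set $X\subseteq{\Downarrow}p$ is *$p$-small* if $X\cap{\downarrow}r\in\mathcal I_r$ for all $r\in{\downarrow}p\setminus X$. The data must satisfy three conditions.

**(A1)** Let $r\not\preceq p$. If $p$ is positive and $r$ covers $p$, then ${\Downarrow}p\in\mathcal I_r$ and ${\downarrow}p\notin\mathcal I_r$. Otherwise ${\downarrow}p\cap{\downarrow}r\in\mathcal I_r$.

**(A2)** Every member of $\mathcal I_p$ is contained in a $p$-small set.

**(A3)** If $p$ is null, then $\{q\prec p: q\preceq r\text{ for some }r\not\preceq p\}\in\mathcal I_p$.

For finite $P$, the families $\mathcal I_p$ are determined by the order; see Corollary 5.3.

Each $G_p$ carries a partial addition:

* At Boolean and flat points, $g+g=g$, and no other sum is defined.
* At null points, no sum is defined.
* At division points, $g+h=g(1+g^{-1}h)$, defined when $g^{-1}h\in N_p$ and $1+g^{-1}h\ne0$ in $K_p$.

This addition is commutative and invariant under left and right translations.

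A *section* is a family $x=(x_p)_{p\in X}$, where $X=\operatorname{supp}x$ is a down-set, $x_p\in G_p$, and $(x_p)_q=x_q$ for $q\preceq p$. We identify $g\in G_p$ with the section $(g_q)_{q\preceq p}$. The section with support $X$ and all values $1$ is denoted $1_X$, and we abbreviate $1_p=1_{{\downarrow}p}$ and $1_p^\circ=1_{{\Downarrow}p}$.

Sections are multiplied pointwise on the intersection of their supports, as in the usual Clifford monoid of a presheaf of groups. For sections $x,y$ with supports $X,Y$, the *local sum* at $r$ is
$$\begin{cases}
x_r+y_r&\text{if }r\in X\cap Y\text{ and this sum is defined},\\
x_r&\text{if }r\in X\setminus Y\text{ and }Y\cap{\downarrow}r\in\mathcal I_r,\\
y_r&\text{if }r\in Y\setminus X\text{ and }X\cap{\downarrow}r\in\mathcal I_r,
\end{cases}$$
and is undefined otherwise. Let $x+y$ be the family of local sums on the largest down-set where they are all defined. It is a section, because non-maximal points are Boolean or flat. Denote the resulting algebra by $\Sigma(\mathcal P)$.

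**Proposition 4.2.** *$\Sigma(\mathcal P)$ is a semiring with zero $1_\emptyset$ and identity $1_P$. Its idempotents are the sections $1_X$, and they are central.*

**Proof.** At a point $r\in\operatorname{supp}v$, the local sum of $vx$ and $vy$ is defined iff that of $x$ and $y$ is, and it is then $v_r$ times the latter. This gives left distributivity, and right distributivity is symmetric. In particular, restriction to a down-set is additive. The remaining assertions are immediate, except for associativity of addition. For this we separate sections by additive maps into commutative monoids.

Fix $p$. Let $U$ be the set of sections supported in ${\Downarrow}p$, and write $h^\circ=h1_p^\circ$. For $g\in G_p$, put
$$D(g)=\{g1_X:X\text{ is }p\text{-small}\}.$$
For $g,h\in G_p$ and $t,t'\in U$, we claim:

(i) $g+t$ is defined at $p$ iff $t\in D(g)$, and then $g+t=g$.

(ii) $h^\circ\in D(g)$ iff $p$ is positive and $h\in gN_p$. Also, $D(h)=D(g)$ whenever $h\in gN_p$.

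(iii) $t+t'\in D(g)$ iff $t,t'\in D(g)$.

Claims (i) and (ii) restate the definitions. For (iii), let $X,Y,Z$ be the supports of $t,t',t+t'$. If $t,t'\in D(g)$, then $t+t'=g1_{X\cup Y}\in D(g)$.

Conversely, let $t+t'\in D(g)$, and suppose $r$ is minimal in $(X\cup Y)\setminus Z$. Then ${\Downarrow}r=Z\cap{\downarrow}r\in\mathcal I_r$. So $r$ is positive, and it is Boolean because $r\prec p$. If $r$ lies in only one of $X,Y$, the local sum at $r$ is defined. If it lies in both, then $t,t'$ agree below $r$, hence at $r$ since $N_r=1$, and again the local sum is defined. This contradicts $r\notin Z$.

Thus $Z=X\cup Y$, and $t,t'$ are restrictions of $g$. Let $r\in{\downarrow}p\setminus X$. If $r\in Y$, then $X\cap{\downarrow}r\in\mathcal I_r$ because the local sum exists. Otherwise $X\cap{\downarrow}r\subseteq Z\cap{\downarrow}r\in\mathcal I_r$. So $X$ is $p$-small, as is $Y$ by symmetry. This proves (iii).

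Define a commutative monoid $C_p$ with an absorbing element $\top$. At a division point it is $(K_p,+)\cup\{\top\}$. Otherwise it is $\{0,1,\top\}$, with $1+1=\top$ at a null point and $1+1=1$ at a Boolean or flat point. Define $\varphi_g:U\cup G_p\to C_p$ by
$$\varphi_g(x)=\begin{cases}0&\text{if }x\in D(g),\\ n&\text{if }x=gn\text{ with }n\in C_p\setminus\{0,\top\},\\ \top&\text{otherwise}.\end{cases}$$
This map is additive on $U$ by (iii). We check the other two cases.

Let $h\in G_p$ and $t\in U$. If $t\in D(h)$, then $h+t=h$, and either $\varphi_g(h)=\top$ or $\varphi_g(t)=0$. If $t\notin D(h)$, then $h+t=h^\circ+t\notin D(g)$ by (ii) and (iii), and one of $\varphi_g(h),\varphi_g(t)$ is $\top$. Additivity holds either way.

Let $h,k\in G_p$. If their partial sum is defined, additivity follows from its definition. Otherwise their sum as sections is $h^\circ+k^\circ$, which lies in $D(g)$ iff $p$ is positive and $h,k\in gN_p$. In that event $p$ is a division point and $\varphi_g(h)+\varphi_g(k)=0$. In the remaining event, either one of these two values is $\top$, or $p$ is null and $h=k=g$. Both sides are then $\top$.

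So all maps $x\mapsto\varphi_g(x1_p)$ are additive. They separate sections, since $\varphi_g(x1_p)=1$ iff $x$ is defined at $p$ with value $g$. Associativity follows. $\square$

Call a subsemiring of $\Sigma(\mathcal P)$ *full* if it contains every $1_X$ and every $G_p$.

**Proposition 4.3.** *Every full subsemiring $S$ of $\Sigma(\mathcal P)$ is both right and left CP.*

**Proof.** Let $\theta$ be a right congruence; the left case is symmetric. Choose a minimal down-set $X$ with $1_X\mathrel\theta1$. Since $x\mathrel\theta1_Xx$ for every $x$, we have $\theta=\ker1_X$ provided that $\theta$ is diagonal on $1_XS$. Suppose instead that it relates distinct $x,y\in1_XS$.

Take a minimal point $p\in X$ at which $x$ and $y$ differ, say with $x$ defined at $p$. Multiplying by $x_p^{-1}\in G_p$ gives either $1_p\mathrel\theta1_p^\circ$, or $1_p\mathrel\theta n$ for some $n\in N_p\setminus\{1\}$. In the latter case $p$ is flat or division. If it is flat, add $1_p$ to both sides. If it is division, add $-n$ and multiply by $(1-n)^{-1}$. In every case we obtain
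$$1_p\mathrel\theta1_p^\circ.\tag{4.1}$$

If $p$ is positive and not maximal in $X$, let $r\in X$ cover $p$. By (A1), $r$ is negative, and
$$1_r+1_p^\circ=1_r,\qquad 1_r+1_p=1_r^\circ.$$
So (4.1) holds for $r$ too. We may therefore assume that $p$ is flat or maximal in $X$.

If $p$ is flat, (A1) gives $1_X+1_p=1_X$. On the other hand, $1_X+1_p^\circ=1_Z$ with $Z\subseteq X\setminus\{p\}$.

Otherwise $p$ is maximal in $X$, and is positive or null. If it is positive, put $W={\Downarrow}p$. If it is null, let $W$ be a $p$-small set containing the set in (A3), as (A2) permits. In both cases $W$ is $p$-small and $Y=(X\setminus{\downarrow}p)\cup W$ is a down-set. By (A1), $1_Y+1_p=1_X$, whereas $1_Y+1_p^\circ=1_Z$ with $Z\subseteq X\setminus\{p\}$.

In either case, (4.1) gives $1_Z\mathrel\theta1$, contrary to the minimality of $X$. $\square$

## 5. CP-semirings with central idempotents

To prove the converse of Proposition 4.3, we first analyse the subdirectly irreducible case. This is where the four types arise. They parallel familiar families of congruence-simple commutative semirings [2].

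**Lemma 5.1.** *Let $T$ be a right CP-semiring with central idempotents. Suppose $z\ne1$ is an idempotent such that every idempotent other than $1$ lies in $U=zT$. Put*
$$G=T\setminus U,\qquad N=\{g\in G:zg=z\},\qquad D=\{t\in U:1+t=1\}.$$

1. *$G$ is the group of units of $T$, and $U$ is additively idempotent.*
2. *For $g\in G$ and $t\in U$, we have $g+t=g$ if $t\in gD$, and $g+t\in U$ otherwise.*
3. *$D=\{t\in U:t\le1\}$. For distinct $a,b\in U$, there is $s$ such that exactly one of $as,bs$ lies in $D$.*
4. *Exactly one of the following holds, where $g,h$ range over $G$:*
   * Boolean: *$z\in D$, $N=1$, $g+g=g$, and $g+h\in U$ for $g\ne h$;*
   * flat: *$1+z=z$, $g+g=g$, and $g+h\in U$ for $g\ne h$;*
   * null: *$1+z=z$, $N=1$, and $g+h\in U$ always;*
   * division: *$z\in D$, $N\cup\{z\}$ is a division ring with zero $z$, and $g+h\in U$ for $zg\ne zh$.*

*In the first three cases, $T$ is naturally ordered.*

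**Proof.** By Lemma 2.1, every non-diagonal right congruence contains $(1,z)$. Hence $G$ is the set of left cancellable elements, and it is closed under multiplication. As $U$ is a proper ideal, $G$ is the group of units once each of its elements has a right inverse.

Also, (3) follows from (2). Indeed, if $a\in U$ and $a+t=1$, then $t\in G$, and (2) forces $t=1$. This gives the first statement of (3), and Lemma 2.1(2) then gives the second.

*Case 1: $T$ is naturally ordered.* By Lemma 2.2 and cancellation, $1$ is the only element of $G$ comparable with $1$.

Let $x\in G$. Apply Lemma 2.1(2) to $x\ne zx$. We obtain $g=xs\in G$ and $t$ such that exactly one of $g+t$ and $zg+t$ equals $1$. Suppose it is the second. Then $t\in G$ and $t\le1$, so $t=1$. Now $1+g\ne1$ must lie in $U$, so
$$1+g=z(1+g)=z(1+zg)=z.$$
Hence $1\le z$ and $g\le zg\le1$. So $g\le1$ in either event, and $xs=g=1$.

Thus $G$ is a group whose distinct elements are incomparable. This proves (2), hence (3), and shows that $g+h\in G$ implies $g=h=g+h$. By (3) and closure of $D$ under addition, an element $b\in U$ lies in $D$ iff $b+b$ does. The separation statement in (3) therefore gives $a+a=a$ for all $a\in U$.

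Suppose $z\in D$, and let $n\in N$. If $1+n\in U$, then $1+n=z$, giving the contradiction $1\le z\le1$. Hence $n=1$ and $1+1=1$, which is the Boolean case.

Suppose $z\notin D$. Then $1+z\in U$, so $1+z=z$. If $1+1=1$, we have the flat case. Otherwise $G+G\subseteq U$. Since $N$ is normal in $G$ and acts trivially on $U$, (2) shows that the cosets of $N$ and the singletons of $U$ form a right congruence. It does not contain $(1,z)$, so $N=1$. This is the null case.

*Case 2: $T$ is not naturally ordered.* The congruence defined by $x\le y\le x$ contains $(1,z)$. Write $1=z+t$ and $z=1+t'$, and put $a=t+t'$, so that $1+a=1$.

The relation "$x\le ny$ and $y\le nx$ for some integer $n\ge1$" is the congruence $\diamond$ of [7]. Write it as $\ker\iota$ with $\iota$ idempotent. Then $\iota+\iota=\iota$ and $1\le\iota\le n1$ for some $n$. Hence $na+\iota a=na$, so $1+\iota a=1$, and therefore $1+\iota t=1$. It follows that
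$$1=z+(1+\iota)t.$$
So the idempotent $1+\iota$ is not in $U$, and $1+\iota=1$.

The set $K=\{x:\iota x=\iota\}$ is now a ring with zero $\iota$: if $1+v=\iota$, then $v+\iota\in K$ is an additive inverse of $1$. Since $T$ is not additively idempotent, $\iota\ne1$. Thus $\iota\in U$ and $z\in K$. The idempotent complementary to $z$ in $K$ cannot lie in $U$, so it is $1$. Hence $z=\iota$. In particular, $U$ is additively idempotent and $1+z=1$.

Let $x\in G$. The right congruence generated by $(x,zx)$ joins $1$ to $z$ by a finite chain of steps $\{xs+y,\ zxs+y\}$. Each step preserves the product with $z$, so the chain lies in $K$. The difference of the two members of a step is $xs+z\in K$. The elements of $K$ of the form $xs+z$ constitute a right ideal of $K$, which therefore contains $1$. So $g+z=1$ for some $g=xs$.

Put $u=zg$. Then $u+z=z$, and by Lemma 2.2 in $U$, some power $u^n$ is idempotent. Expanding $(g+z)^n$ gives $g^n+z=1$. Hence $g^n\notin U$, and
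$$g^n=g^n(g^n+z)=g^{2n}+u^{2n}=g^{2n}(1+z)=g^{2n}.$$
So $g^n=1$. Thus $G$ is a group, and $K=N\cup\{z\}$ is a division ring.

Finally, distinct units of $U$ are incomparable by Lemma 2.2. If $b\in U$ and $1+b\in G$, this gives $z+b=z$, so $1+b=1+z+b=1$. This proves (2). Likewise, $g+h\in G$ gives $zg=z(g+h)=zh$. We are in the division case. $\square$

**Theorem 5.2.** *The following conditions on a semiring $S$ are equivalent:*

1. *$S$ is right CP and its idempotents are central;*
2. *$S$ is left CP and its idempotents are central;*
3. *$S$ is isomorphic to a full subsemiring of $\Sigma(\mathcal P)$ for a CP-system $\mathcal P$.*

*The system is determined by $S$ up to isomorphism, and every isomorphism between full subsemirings is induced by an isomorphism of their systems. The semiring $S$ is commutative iff all the groups $G_p$ are abelian.*

**Proof.** Propositions 4.2 and 4.3 show that (3) implies (1) and (2). We prove (1) $\Longrightarrow$ (3). Applied to the opposite semiring, this also gives (2) $\Longrightarrow$ (1).

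*Step 1: the poset and the groups.* The map $e\mapsto\ker e$ is an order anti-isomorphism from idempotents to right congruences. Let $P$ be the set of idempotents $p$ for which there is a greatest idempotent $p^\circ\prec p$. These correspond to the completely meet-irreducible right congruences. Every congruence is an intersection of such congruences, so for each idempotent $e$,
$$ex=ey\iff px=py\ \text{ for all }p\in P\text{ with }p\preceq e.\tag{5.1}$$

Apply Lemma 5.1 to $pS$ with $z=p^\circ$. It provides $G_p$, $N_p$, $D_p$, a type for $p$, and a division ring if the type is division. Multiplication by $q$ maps $G_p$ to $G_q$ for $q\preceq p$. By (5.1), $N_p$ is the subgroup specified in Definition 4.1. If $q\prec p$, then $qS\subseteq p^\circ S$ is additively idempotent, so $q$ is Boolean or flat.

For $x\in S$, let $\operatorname{supp}x=\{p:px\in G_p\}$. This is a down-set, and $\hat x=(px)_{p\in\operatorname{supp}x}$ is a section. The map $x\mapsto\hat x$ is multiplicative. It is also injective. Indeed, suppose $\hat x=\hat y$ and $x\neq y$, and take $p$ minimal with $px\ne py$. Then $p$ is outside the common support, so $px=p^\circ x=p^\circ y=py$ by (5.1), a contradiction.

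For a down-set $X$, define the idempotent $e_X$ by $\ker e_X=\bigcap_{q\in X}\ker q$. Its support contains $X$. If $p\notin X$, then $qp=qp^\circ$ for all $q\in X$. So $e_Xp=e_Xp^\circ$, and $p\notin\operatorname{supp}e_X$. Thus $\hat e_X=1_X$. By Lemma 2.1(1), down-sets satisfy the descending chain condition, so $P$ is well partially ordered.

*Step 2: the families $\mathcal I_p$.* If $t\in D_p$ and $q\in\operatorname{supp}t$, then $qt\le q$, so $qt=q$ by Lemma 2.2. Hence every element of $D_p$ has the form $e_X$. Let $\mathcal I_p$ consist of the down-sets contained in the support of some element of $D_p$. For $t,t'\in D_p$, we have $t+t'\in D_p$ and $t(t+t')=t(p+t')=t$. So $\mathcal I_p$ is closed under finite unions. Also, $p$ is positive iff $p^\circ\in D_p$, in agreement with its type.

We claim that
$$D_p=\{e_X:X\text{ is }p\text{-small}\}.\tag{5.2}$$
If $e_X\in D_p$ and $r\in{\downarrow}p\setminus X$, then $re_X\in D_r$. So $X$ is $p$-small.

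For the converse, use induction on $p$. Let $X$ be $p$-small and $r\prec p$. Then $r+re_X=r$: this follows from $r+r=r$ when $r\in X$, and from the induction hypothesis otherwise. By (5.1), $p^\circ+e_X=p^\circ$. Choose $t\in D_p$ whose support contains $X$. Multiplying by $t$ gives $t+e_X=t$, so $e_X\in D_p$. This proves (5.2), and with it (A2).

*Step 3: conditions* (A1) *and* (A3). We first show that
$$p\le1\ \text{ for negative }p,\qquad p^\circ\le1\ \text{ for positive }p.\tag{5.3}$$
Lemma 2.1(2), applied to $p\ne p^\circ$, gives $g=ps\in G_p$ with $g\le1$ or $p^\circ g\le1$. If $p$ is negative, then $g\le p^\circ g$, so $g\le1$. Thus $g\le p$, and $g=p$ by Lemma 2.2. If $p$ is positive, then $p^\circ g\le g$, so $p^\circ g\le1$. Thus the unit $p^\circ g$ of $p^\circ S$ is $\le p^\circ$, and it equals $p^\circ$. This proves (5.3).

Let $r\not\preceq p$. Multiply (5.3) by $r$ and use Lemma 5.1(3). We get ${\downarrow}p\cap{\downarrow}r\in\mathcal I_r$ for negative $p$, and ${\Downarrow}p\cap{\downarrow}r\in\mathcal I_r$ for positive $p$. To complete (A1), it remains to decide whether ${\downarrow}p\in\mathcal I_r$ when $p\prec r$ and $p$ is positive, hence Boolean.

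Suppose $r$ covers $p$. By Lemma 5.1(3) in $rS$, there is $g\in G_p$ such that exactly one of $g,p^\circ g$ lies in $D_r$. Since $p^\circ g\le g$, it is $p^\circ g$. This element is then an idempotent unit of $p^\circ S$, so $g\in N_p=\{p\}$. Thus $p\notin D_r$, and ${\downarrow}p$ is not $r$-small by (5.2). Any $r'\prec r$ outside ${\downarrow}p$ is incomparable with $p$, so ${\downarrow}p\cap{\downarrow}r'\in\mathcal I_{r'}$ by the preceding paragraph. Smallness therefore fails at $r$ itself. So ${\downarrow}p\notin\mathcal I_r$, and $r$ is negative.

If $r$ does not cover $p$, choose a cover $q$ of $p$ with $q\prec r$. We have just seen that $q$ is negative, so ${\downarrow}p\subseteq{\downarrow}q\in\mathcal I_r$. This proves (A1).

Now let $p$ be null, and write $p+t=1$ by (5.3). From $p+pt=p$ and Lemma 5.1(4), we get $pt\notin G_p$, so $pt\in D_p$. If $r\not\preceq p$, then $rp+rt=r$ with $rp\in r^\circ S$, so $r\in\operatorname{supp}t$. Hence $\operatorname{supp}(pt)$ contains the set in (A3). We have constructed a CP-system $\mathcal P$.

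*Step 4: addition.* By Lemma 5.1, $px+py$ lies in $G_p$ in exactly two situations:

* both terms lie in $G_p$ and their partial sum is defined, in which case it is their sum;
* one term is some $g\in G_p$ and the other lies in $gD_p$, in which case the sum is $g$.

By (5.2) and claim (i) in the proof of Proposition 4.2, the same rule governs $\hat x+\hat y$ at $p$. So $x\mapsto\hat x$ is an embedding of semirings. Its image contains all $1_X$ and all $G_p$, and is therefore full.

*Step 5: uniqueness.* The construction used only the operations of $S$. Apply it to a full subsemiring of a given $\Sigma(\mathcal P)$. The idempotents with a greatest predecessor are the $1_p$, and the corresponding groups, types and division rings are the given ones. Claim (i) and (A2) recover $\mathcal I_p$, and $\hat x=x$. This proves both uniqueness assertions. The commutativity assertion follows from the definition of multiplication. $\square$

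In a finite poset, assign signs recursively: a point is *negative* if it covers a positive point, and *positive* otherwise. Thus minimal points are positive.

**Corollary 5.3.** *The CP-semirings with finitely many idempotents, all central, are exactly the semirings $\Sigma(\mathcal P)$ obtained as follows. Take a finite poset in which **every positive point has at most one upper cover**. Choose groups and types as in Definition 4.1, and let $\mathcal I_r$ consist of the down-sets of ${\Downarrow}r$ that contain no positive point covered by $r$.*

*In particular, isomorphism classes of finite commutative CP-semirings satisfying $x+x=x=x^2$ correspond bijectively to isomorphism classes of these posets.*

**Proof.** In a finite poset, every down-set is a finite union of principal ones. So (A1) forces the stated families and signs. If distinct points $r,r'$ covered a positive point $p$, then ${\downarrow}p\subseteq{\downarrow}r'\cap{\downarrow}r\in\mathcal I_r$, contrary to (A1).

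Conversely, assume the condition on covers. If $a$ is a positive point covered by $r$, then $a\prec p$ implies $r\preceq p$. This gives (A1). The greatest member of $\mathcal I_p$ omits only positive points of ${\Downarrow}p$, so it is $p$-small, which gives (A2). The set in (A3) is a finite union of sets that belong to $\mathcal I_p$ by (A1).

Let $x$ be a section, and let $p,q$ be distinct maximal points of its support. By (A1), ${\downarrow}q\cap{\downarrow}p$ is $p$-small. Claims (i) and (iii) of Proposition 4.2 then give $x=\sum x_p$, summed over these maximal points. So $\Sigma(\mathcal P)$ has no proper full subsemiring.

Finally, $x+x=x=x^2$ holds exactly when all groups are trivial and all points are Boolean or flat. $\square$

**Examples 5.4.**

1. A single point gives $\mathbf B$ or a division ring.
2. A two-point chain with trivial groups gives the semiring $\mathbf B_3$ of [7] if the top is flat, and $B(3,1)$ if it is null. A three-point chain with a division ring $K$ at the top and trivial groups below gives $\operatorname{Ext}(K)$.
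3. A two-point chain with any group $G$ at a flat top gives $\{0\}\cup G\cup\{\infty\}$, where $g+h=\infty$ for $g\ne h$. So every group is the group of units of a CP-semiring.
4. Let $P$ be any ordinal, with trivial groups. Make $0$ and the limit ordinals Boolean, and alternate flat and Boolean types at successors. At a flat point $p$, let $\mathcal I_p$ consist of the proper down-sets of ${\Downarrow}p$. The axioms hold, so commutative CP-semirings with both operations idempotent exist in every infinite cardinality.

## 6. Left-right asymmetry and some problems

By Theorem 5.2, the CP property is left-right symmetric when idempotents are central. Problem 6.3 of [7] asks how far such symmetry extends. It does not extend to all semirings. Our example inserts two noncommuting idempotents next to the identity of an infinite Sugihara chain; pairs of this kind are familiar from idempotent residuated chains [3].

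**Theorem 6.1.** *There is a countable right CP-semiring, with both operations idempotent, that is not left CP.*

**Proof.** Let $S$ be the chain
$$0=a_0<a_1<a_2<\dots<f<1<g<\dots<b_2<b_1<b_0,$$
with maximum as addition. Give $a_n$ rank $2n$, give $b_n$ rank $2n+1$, give $f$ and $g$ rank $\omega$, and give $1$ rank $\omega+1$. Define a product to be its leftmost factor of least rank. This is associative, with identity $1$ and zero $0$.

Let $c$ have finite rank, and let $c'$ be the element of the next rank. The elements of rank at least that of $c$ form an interval $J_c$ with endpoints $c$ and $c'$. Multiplication by $c$, on either side, sends $J_c$ to $c$ and fixes everything else. Multiplication by $f$ or $g$, on either side, fixes the elements of finite rank and maps $\{f,1,g\}$ monotonically into itself. All translations are therefore monotone, and $S$ is a semiring.

Let $\theta$ be a non-diagonal right congruence. Its classes are intervals. Choose $c$ of least rank in a nontrivial class.

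If $c$ has finite rank, then $c\mathrel\theta d$ for some $d$ of greater rank. So $c=cc'\mathrel\theta dc'=c'$. Thus $\theta$ collapses $J_c$ and nothing else, and $\theta=\ker c$.

Otherwise $\theta$ relates two distinct elements of $\{f,1,g\}$, and all elements of finite rank form singleton classes. Since $(f,1)g=(f,g)$ and $(1,g)f=(f,g)$, it collapses all three. So $\theta=\ker f$. By Lemma 2.1, $S$ is right CP.

Collapsing $\{f,1,g\}$ is also a left congruence. If it were the kernel of right multiplication by an idempotent $e$, we would have $e\in\{f,1,g\}$ and $fe=ge$. But $fe=f$ and $ge=g$ for each such $e$. So $S$ is not left CP. $\square$

We have not classified CP-semirings with noncentral idempotents: for them, Theorem 3.3 determines $cS$ but not all of $S$. The example above also relies on a limit rank. This leaves two natural questions.

**Problem 6.2.** Is every finite right CP-semiring left CP?

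**Problem 6.3.** Find a common extension of Theorems 3.3 and 5.2 that describes all right CP-semirings.
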